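\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\tp}{tp}
\newcommand{\U}{\mathbf{U}_1}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dq}{/\!\!/}

\title[Transitive groups with discrete uniform distance]{Transitive Roelcke precompact groups with discrete uniform distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22F50; Secondary: 03C35, 03C66, 54H11}
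\keywords{Roelcke precompact group, uniform distance, micro-transitive action, Urysohn sphere, $\aleph_0$-categorical metric structure}

\begin{document}

\begin{abstract}
We construct a path-connected, closed, Roelcke precompact group of isometries of the Urysohn sphere that acts transitively and in which every non-identity element has maximal displacement. This answers in the negative a question of Tsankov, who asked whether transitive $\aleph_0$-categorical metric structures satisfy the Effros theorem for the uniform distance. With a second example, it also settles a problem of Ben Yaacov: for connected Roelcke precompact Polish groups, discreteness of the uniform distance and the absence of transitive isometric actions on complete metric spaces are independent properties.
\end{abstract}

\maketitle

\section{Introduction}

Besides its topology, every Polish group $G$ carries a canonical bi-invariant uniform structure. It is given by the \emph{uniform distance}
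\[
d_u(g,h)=\sup_{f\in G} d_L(gf,hf),
\]
where $d_L$ is a bounded, compatible, left-invariant metric; up to uniform equivalence, the choice of $d_L$ does not matter. Ben Yaacov, Berenstein, and Melleray~\cite{BBM} showed that the unitary group, the group of measure-preserving transformations of $[0,1]$, and the isometry group of the Urysohn sphere $\U$ (the Urysohn space of diameter $1$) have ample generics up to errors that are small for $d_u$. These groups are \emph{Roelcke precompact}: for each neighborhood $V$ of the identity, finitely many sets of the form $VgV$ cover $G$. The Roelcke precompact Polish groups are exactly the automorphism groups of $\aleph_0$-categorical metric structures~\cite{BT}.

The three groups above have another feature in common: each acts transitively on a non-trivial complete metric space. (All actions in this paper are continuous and isometric.) Answering a question of Melleray, Ben Yaacov~\cite{BY} proved that two other Roelcke precompact groups have no such action: the group $\Aut^*(\mu)$ of non-singular transformations of $[0,1]$ and the group $\Homeo^+[0,1]$. He conjectured the same for the linear isometry group of the Gurarij space. He also observed that, permutation groups aside, these were precisely the Roelcke precompact groups known to have discrete uniform distance. This led him to the following problem; see \cite[Section~4]{BY} and \cite[Section~1]{List}.

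\begin{question}[Ben Yaacov]\label{q:BY}
For a Roelcke precompact Polish group, is there a relationship between discreteness of $d_u$ and the absence of transitive actions on non-trivial complete metric spaces?
\end{question}

Oligomorphic permutation groups have discrete uniform distance and act transitively on discrete spaces, so the question is really about groups at the other extreme, such as connected ones.

There is a natural mechanism that would account for one half of the coincidence. An action of a topological group on a space $X$ is \emph{micro-transitive} if $V\cdot x$ is a neighborhood of $x$ for every $x\in X$ and every neighborhood $V$ of the identity. By the Effros theorem~\cite{Effros}, a transitive action of a Polish group on a Polish space has this property. Ibarluc\'ia and Megrelishvili noted that in all transitive $\aleph_0$-categorical structures $M$ known to them, it persists when $\Aut(M)$ is given the much finer topology of uniform convergence on $M$. They record the following question \cite[Question~5.10]{IM}.

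\begin{question}[Tsankov]\label{q:T}
Suppose that $M$ is an $\aleph_0$-categorical metric structure on which $\Aut(M)$ acts transitively. Is the action micro-transitive for the topology of uniform convergence?
\end{question}

Our main result shows that this can fail as badly as possible, even when the orbits of all finite tuples are closed. An action of $G$ on a metric space $X$ is \emph{approximately oligomorphic} if for every $k$, the space $X^k\dq G$ of orbit closures is totally bounded in the quotient metric.

\begin{theorem}\label{t:main}
For every $m\geq 1$, there is a closed, path-connected subgroup $G\leq\Iso(\U)$ with the following properties:
\begin{enumerate}
\item\label{i:hom} every isometry between subsets of $\U$ of size at most $m$ extends to an element of $G$; in particular, $G$ is transitive;
\item\label{i:olig} the action is approximately oligomorphic, and for every $k$, all orbits in $\U^k$ are closed;
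\item\label{i:disp} $\sup_{x\in\U}d(gx,x)=1$ for every $g\in G\setminus\{1\}$.
\end{enumerate}
Consequently, $G$ is Roelcke precompact and its uniform distance is discrete.
\end{theorem}

In the language of model theory, we obtain the following.

\begin{cor}\label{c:T}
There is an $\aleph_0$-categorical expansion of $\U$ with a transitive automorphism group, in which finite tuples of the same type are conjugate, and any two distinct automorphisms are at distance $1$ in the metric of uniform convergence. In particular, the answer to Question~\ref{q:T} is negative.
\end{cor}

Nor does discreteness of $d_u$ restrict transitive actions on compact metric spaces, as the same construction allows us to prescribe a compact quotient.

\begin{theorem}\label{t:compact}
Let $K$ be a compact metrizable group and $m\geq1$. There are a closed subgroup $G\leq\Iso(\U)$ satisfying \ref{i:hom}--\ref{i:disp} of Theorem~\ref{t:main} and a continuous surjective homomorphism $G\to K$ with path-connected kernel.
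\end{theorem}

The opposite implication in Question~\ref{q:BY} fails too. Here the example is a classical group, and the proof is a short reduction to Ben Yaacov's theorem on $\Aut^*(\mu)$.

\begin{theorem}\label{t:converse}
The linear isometry group of the complex Banach space $L^1[0,1]$ is path-connected and Roelcke precompact, and its uniform distance is not discrete. Every complete metric space on which it acts transitively is a singleton.
\end{theorem}

Together with $\Aut^*(\mu)$ and the unitary group, these examples answer Question~\ref{q:BY}.

\begin{cor}\label{c:BY}
Among path-connected, Roelcke precompact Polish groups, all four combinations of the two properties in Question~\ref{q:BY} and their negations occur.
\end{cor}

The group of Theorem~\ref{t:main} is the automorphism group of a Fra\"iss\'e limit. For the general theory of metric Fra\"iss\'e limits, see Ben Yaacov~\cite{BYF}, and for earlier generic expansions of the Urysohn space by closed relations and Lipschitz maps, see Doucha~\cite{Doucha}. We also borrow a device of Cherlin and Hrushovski, used to produce oligomorphic groups with infinite profinite quotients (see Evans and Hewitt~\cite{EH}): one adds relations of growing arity in such a way that each finite tuple sees only finitely many of them. Our predicates $R_n(x;y_1,\dots,y_{n^2})$ are in addition increasingly sensitive to their first variable. If an automorphism moves $x$ at all, then for large $n$, it must move some $y_i$ by almost $1$ in order to preserve $R_n$. The difficulty is to reconcile this with the amalgamation property. We do so by using an $\ell^1$-metric on tuples and bounding $R_n$ in terms of the length of a shortest tour through $y_1,\dots,y_{n^2}$.

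Expansions of $\U$ are unstable, and our method says nothing about the following.

\begin{question}
Does Question~\ref{q:T} have a positive answer when $M$ is stable?
\end{question}

In Section~\ref{s:structures}, we introduce our class of structures and prove the amalgamation lemmas. In Section~\ref{s:group}, we build its limit and prove Theorems \ref{t:main} and~\ref{t:compact}. Section~\ref{s:converse} contains the proof of Theorem~\ref{t:converse}.

\section{Amalgamation of Lipschitz predicates}\label{s:structures}

In this section and the next, we fix an integer $m\geq1$ and a compact metrizable group $K$ with a compatible left-invariant metric $\rho$. For Theorem~\ref{t:main}, one can take $K$ to be trivial and ignore the variable $t$ below. The letter $n$ always denotes an integer greater than $m$.

A \emph{pointed space} is a metric space $A$ with a distinguished point $o$ such that $d(o,a)=1/2$ for all $a\neq o$. Its diameter is at most $1$, and every metric space of diameter at most $1$ becomes a pointed space after adding $o$. We write $A^{[n]}$ for the set of tuples $u=(u_0;u_1,\dots,u_{n^2})$ from $A$, with the metric
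\[
D_n(u,v)=n^3\,d(u_0,v_0)+\sum_{i=1}^{n^2}d(u_i,v_i).
\]
Let $T(u)$ be the minimum of $\sum_{i=1}^{n^2}d(u_i,u_{\sigma(i)})$ over all $n^2$-cycles $\sigma$ of $\{1,\dots,n^2\}$, and set
\[
s_n(u)=\tfrac12\max\big(0,\,T(u)-n\big).
\]

\begin{lemma}\label{l:tour}
The function $s_n$ is $1$-Lipschitz for $D_n$. It vanishes if $u_1,\dots,u_{n^2}$ take at most $n$ distinct values, and it equals $(n^2-n)/2$ if they are pairwise at distance $1$.
\end{lemma}
\begin{proof}
Every index occurs in two terms of the sum associated with a cycle, so $T$ is $2$-Lipschitz. If there are at most $n$ values, a cycle that visits equal points consecutively has at most $n$ non-zero terms, each at most $1$. In the last case, $T(u)=n^2$.
\end{proof}

\begin{defn}
A \emph{structure} is a pointed space $A$ equipped with functions $R_n\colon K\times A^{[n]}\to\R$, for $n>m$, such that for all $t,t'\in K$ and $u,v\in A^{[n]}$,
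\begin{equation}\label{eq:axioms}
\begin{gathered}
|R_n(t,u)|\leq s_n(u),\qquad |R_n(t,u)-R_n(t',u)|\leq\rho(t,t'),\\
|R_n(t,u)-R_n(t,v)|\leq D_n(u,v).
\end{gathered}
\end{equation}
A \emph{substructure} is a subset containing $o$, with the induced metric and predicates. The substructure consisting of $o$ and the entries of a tuple $\bar a$ is denoted by $\langle\bar a\rangle$.
\end{defn}

Increasing unions and completions of structures are again structures.

\begin{lemma}\label{l:mcshane}
Let $A$ be a pointed space and $S\subseteq A^{[n]}$. Every function on $K\times S$ satisfying \eqref{eq:axioms} extends to a function on $K\times A^{[n]}$ satisfying \eqref{eq:axioms}.
\end{lemma}
\begin{proof}
The given function is $1$-Lipschitz for the metric $\rho+D_n$. By McShane's theorem~\cite{McShane}, it has a $1$-Lipschitz extension $F$ to $K\times A^{[n]}$. By Lemma~\ref{l:tour}, the function $\max(-s_n,\min(s_n,F))$ is as required.
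\end{proof}

Let $\bar a=(a_1,\dots,a_k)$ be a tuple in a structure and put $a_0=o$. The \emph{type} $\tp(\bar a)$ is the family consisting of the numbers $d(a_i,a_j)$ and the functions
\[
t\mapsto R_n\big(t,(a_{i_0};a_{i_1},\dots,a_{i_{n^2}})\big),
\]
where all indices range over $\{0,\dots,k\}$. Two tuples have the same type iff $a_i\mapsto b_i$ is an isomorphism $\langle\bar a\rangle\to\langle\bar b\rangle$. By Lemma~\ref{l:tour}, the functions with $n>k$ vanish. We can therefore regard the set $S_k$ of all types of $k$-tuples as a subset of a finite product of copies of $\R$ and $C(K)$, equipped with the supremum norm. By \eqref{eq:axioms} and the Arzel\`a--Ascoli theorem, $S_k$ is totally bounded. If $\bar a$ and $\bar b$ are $k$-tuples in the same structure and $d(\bar a,\bar b)=\max_i d(a_i,b_i)$, then
\begin{equation}\label{eq:tp-lip}
\|\tp(\bar a)-\tp(\bar b)\|\leq C_k\,d(\bar a,\bar b),\qquad\text{where } C_k=k^3+k^2.
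\end{equation}
A \emph{type over $\bar a$} is an element $p\in S_{k+1}$ whose restriction to the first $k$ variables is $\tp(\bar a)$. A point $b$ \emph{realizes} $p$ if $\tp(\bar ab)=p$.

The next lemma is the place where the additive form of $D_n$ is used. Suppose that $B$ and $C=A\cup\{e\}$ are structures with a common substructure $A$, and that $e\notin B$. Call $u\in B^{[n]}$ and $v\in C^{[n]}$ \emph{aligned} if for every $i$, either $u_i=v_i\in A$, or $u_i\notin A$ and $v_i=e$.

\begin{lemma}\label{l:aligned}
Let $d$ be a metric on $B\cup C$ extending the metrics of $B$ and $C$. Suppose that
\begin{equation}\label{eq:cross}
|R_n^B(t,u)-R_n^C(t,v)|\leq D_n(u,v)
\end{equation}
for all $n$, all $t$, and all aligned $u,v$. Then $(B\cup C,d)$ can be made into a structure that has $B$ and $C$ as substructures.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:mcshane}, applied to $S=B^{[n]}\cup C^{[n]}$, it is enough to check \eqref{eq:cross} for arbitrary $u\in B^{[n]}$ and $v\in C^{[n]}$. Let $I=\{i: u_i\notin A\text{ and }v_i=e\}$. For $i\in I$, put $u'_i=u_i$ and $v'_i=v_i$. For $i\notin I$, at least one of $u_i,v_i$ lies in $A$; choose one that does and let both $u'_i$ and $v'_i$ be equal to it. Then $u'\in B^{[n]}$ and $v'\in C^{[n]}$ are aligned, and comparing coordinates one at a time gives
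\[
D_n(u,v)=D_n(u,u')+D_n(u',v')+D_n(v',v).
\]
Now use \eqref{eq:axioms} in $B$ for the pair $u,u'$, the hypothesis for $u',v'$, and \eqref{eq:axioms} in $C$ for $v',v$.
\end{proof}

We need three forms of amalgamation.

\begin{lemma}\label{l:amalg}
Let $B$ be a finite structure, $\bar a$ a tuple from $B$, and $p$ a type over $\bar a$.
\begin{enumerate}
\item\label{a:free} There is a point $e$ realizing $p$ in some finite structure that contains $B$.
\item\label{a:near} If $B=\langle\bar ab\rangle$, one can arrange that $d(b,e)\leq\|\tp(\bar ab)-p\|$.
\item\label{a:mid} If $B=\langle\bar abc\rangle$, where both $b$ and $c$ realize $p$, one can arrange that $d(b,e)=d(c,e)=\frac12d(b,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\langle\bar a\rangle$ and let $C=A\cup\{e\}$ be a structure in which $e$ realizes $p$. If $e\in A$, then $B$ itself works: in \ref{a:near}, the number $d(b,e)=|d(b,e)-d(e,e)|$ is at most $\|\tp(\bar ab)-p\|$, and in \ref{a:mid}, $b=c=e$. So assume that $e\notin A$ and $B\cap C=A$. In each case, we define a metric on $B\cup C$ and verify the hypothesis of Lemma~\ref{l:aligned}. We suppress $t$, which stays fixed.

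\ref{a:free}. For $b\in B$, let $d(b,e)=\min_{a\in A}\big(d(b,a)+d(a,e)\big)$. This is the usual amalgam of metric spaces. Given aligned $u,v$, there is $w\in A^{[n]}$ such that $d(u_i,v_i)=d(u_i,w_i)+d(w_i,v_i)$ for all $i$. Hence
\[
|R_n(u)-R_n(v)|\leq D_n(u,w)+D_n(w,v)=D_n(u,v).
\]

\ref{a:near}. Let $\eta=\|\tp(\bar ab)-p\|$. If $\eta=0$, then $b$ is the desired realization. If the amalgam in \ref{a:free} has $d(b,e)\leq\eta$, which happens in particular when $b\in A$, we use that amalgam. Otherwise,
\[
|d(b,a)-d(a,e)|\leq\eta\leq d(b,a)+d(a,e)\qquad\text{for all }a\in A,
\]
so setting $d(b,e)=\eta$ defines a metric. If $u\neq v$ are aligned, then $v$ is obtained from $u$ by replacing every occurrence of $b$ by $e$. Thus $|R_n(u)-R_n(v)|\leq\eta\leq D_n(u,v)$.

\ref{a:mid}. We may assume that $\delta=d(b,c)>0$, so that $b,c\notin A$. For $a\in A$, we have $d(b,a)=d(c,a)=d(e,a)\geq\delta/2$, and it follows that setting $d(b,e)=d(c,e)=\delta/2$ defines a metric. Let $u,v$ be aligned, and let $v^b$ and $v^c$ be obtained from $v$ by replacing every occurrence of $e$ by $b$ and by $c$, respectively. Since $b$, $c$, and $e$ all realize $p$, we have $R_n(v)=R_n(v^b)=R_n(v^c)$. Whenever $v_i=e$, we have $u_i\in\{b,c\}$, and so $d(u_i,b)+d(u_i,c)=\delta=2d(u_i,e)$. Therefore
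\[
|R_n(u)-R_n(v)|\leq\tfrac12\big(D_n(u,v^b)+D_n(u,v^c)\big)=D_n(u,v).\qedhere
\]
\end{proof}

\section{Transitive groups with discrete uniform distance}\label{s:group}

\subsection{The generic structure}
Call a structure $M$ \emph{generic} if it is complete and separable and every type over a finite (possibly empty) tuple from $M$ is realized in $M$. The construction of such a structure follows the usual one for the Urysohn space.

\begin{prop}\label{p:generic}
There exists a generic structure $M$. It has the following properties:
\begin{enumerate}
\item\label{g:hom} if $M'$ is generic and $\bar a\in M^k$, $\bar a'\in (M')^k$ have the same type, then some isomorphism $M\to M'$ sends $\bar a$ to $\bar a'$;
\item\label{g:near} if $p$ is a type over $\bar a\in M^k$ and $b\in M$, then $p$ has a realization $e\in M$ with $d(b,e)\leq\|\tp(\bar ab)-p\|$;
\item\label{g:geo} the set of realizations in $M$ of a type over $\bar a$ is closed and geodesic;
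\item\label{g:ury} $M\setminus\{o\}$ is isometric to $\U$.
\end{enumerate}
\end{prop}
\begin{proof}
Each $S_k$ is separable. Using Lemma~\ref{l:amalg}\ref{a:free} and bookkeeping, we build a countable structure $M_0$, an increasing union of finite ones, such that over every finite tuple from $M_0$, a dense set of types is realized in $M_0$. Let $M$ be the completion of $M_0$.

Let $p$ be a type over $\bar a\in M^k$. We first show that $p$ is realized up to an arbitrarily small error. Given $\delta>0$, choose $\bar a'\in M_0^k$ with $d(\bar a,\bar a')<\delta$. By Lemma~\ref{l:amalg}\ref{a:free}, $p$ has a realization $e$ in an extension of $\langle\bar a\bar a'\rangle$. Then $\tp(\bar a'e)$ is a type over $\bar a'$, so there is $b\in M_0$ with $\|\tp(\bar a'b)-\tp(\bar a'e)\|<\delta$. Two applications of \eqref{eq:tp-lip} give $\|\tp(\bar ab)-p\|<(2C_{k+1}+1)\delta$.

Now choose $b_0\in M$ with $\|\tp(\bar ab_0)-p\|<1$, and suppose that $b_j\in M$ satisfies $\|\tp(\bar ab_j)-p\|<2^{-j}$. By Lemma~\ref{l:amalg}\ref{a:near}, $p$ has a realization $e$ in an extension of $\langle\bar ab_j\rangle$ with $d(b_j,e)<2^{-j}$. Realizing $\tp(\bar ab_je)$ over $\bar ab_j$ with error less than $2^{-j-1}$, we obtain $b_{j+1}\in M$ such that
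\[
\|\tp(\bar ab_{j+1})-p\|<2^{-j-1}\qquad\text{and}\qquad d(b_j,b_{j+1})<2^{-j+1}.
\]
The limit of $(b_j)_j$ realizes $p$. Thus $M$ is generic.

For \ref{g:hom}, a back-and-forth argument extends $\bar a\mapsto\bar a'$ to an isomorphism between countable dense substructures, which extends to the completions. Item \ref{g:near} follows from Lemma~\ref{l:amalg}\ref{a:near} and genericity. The set in \ref{g:geo} is closed by \eqref{eq:tp-lip} and has midpoints by Lemma~\ref{l:amalg}\ref{a:mid} and genericity; a complete metric space with midpoints is geodesic. Finally, let $A$ be a finite substructure of $M$. By Lemma~\ref{l:mcshane}, every pointed space $A\cup\{e\}$ can be made into a structure extending $A$, and so embeds in $M$ over $A$. This is the extension property that characterizes $\U$ among complete separable metric spaces of diameter at most $1$, which proves \ref{g:ury}.
\end{proof}

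From now on, we identify $M\setminus\{o\}$ with $\U$ and extend isometries of $\U$ to $M$ by fixing $o$. Let $P$ be the set of pairs $(\kappa,g)\in K\times\Iso(\U)$ such that
\begin{equation}\label{eq:twist}
R_n(\kappa t,gu)=R_n(t,u)\qquad\text{for all } n,\ t\in K,\ u\in M^{[n]},
\end{equation}
and let $G$ be the projection of $P$ to $\Iso(\U)$.

\begin{lemma}\label{l:quotient}
The group $G$ is closed in $\Iso(\U)$, and $P$ is the graph of a continuous surjective homomorphism $\pi\colon G\to K$ with kernel $\Aut(M)$.
\end{lemma}
\begin{proof}
The set $P$ is a closed subgroup and $K$ is compact, so $G$ is a closed subgroup.

Suppose that $(\kappa,1)\in P$. Fix $n$ and consider a finite pointed space containing a tuple $u$ whose entries $u_1,\dots,u_{n^2}$ are pairwise at distance $1$. As $s_n(u)\geq1$, Lemma~\ref{l:mcshane} makes this space into a structure in which $R_n(t,u)=\min(1,\rho(t,1))$. This structure embeds in $M$, and \eqref{eq:twist} with $t=1$ gives $\kappa=1$. Hence $P$ is the graph of a homomorphism $\pi$, whose kernel is $\Aut(M)$. It is continuous because its graph is closed and $K$ is compact.

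Let $\kappa\in K$. Since $\rho$ is left-invariant, replacing $R_n(t,u)$ by $R_n(\kappa t,u)$ is a bijection of the class of structures that respects embeddings. It therefore turns $M$ into a generic structure $M'$. By Proposition~\ref{p:generic}\ref{g:hom}, there is an isomorphism $g\colon M\to M'$, and then $\pi(g)=\kappa$.
\end{proof}

\subsection{Orbits of finite tuples}
The following lemma is well known (see~\cite{BT}); we recall its short proof.

\begin{lemma}\label{l:roelcke}
If a group $H$ of isometries of a metric space $X$ acts approximately oligomorphically, then it is Roelcke precompact in the topology of pointwise convergence.
\end{lemma}
\begin{proof}
Let $V=\{h: d(h\bar a,\bar a)<\varepsilon\}$, where $\bar a\in X^k$. The image of $\{(\bar a,g\bar a):g\in H\}$ in $X^{2k}\dq H$ is totally bounded. So there is a finite $F\subseteq H$ such that for every $g\in H$, there are $f\in F$ and $h\in H$ with $d(h\bar a,\bar a)<\varepsilon$ and $d(hf\bar a,g\bar a)<\varepsilon$. Then $h\in V$ and $(hf)^{-1}g\in V$, whence $g\in VfV$.
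\end{proof}

\begin{prop}\label{p:orbits}
The group $G$ satisfies \ref{i:hom} and \ref{i:olig} of Theorem~\ref{t:main}.
\end{prop}
\begin{proof}
If $k\leq m$, all predicates vanish on $\langle\bar a\rangle$ for $\bar a\in\U^k$, so $\tp(\bar a)$ is determined by the distances. Thus \ref{i:hom} follows from Proposition~\ref{p:generic}\ref{g:hom}.

The group $K$ acts continuously on $S_k$ by translating the variable $t$, and by \eqref{eq:twist}, $\tp(g\bar a)=\pi(g)\cdot\tp(\bar a)$ for $g\in G$. Since $\pi$ is onto and tuples of the same type are conjugate under $\Aut(M)$,
\[
G\cdot\bar a=\{\bar b:\tp(\bar b)\in K\cdot\tp(\bar a)\}.
\]
This set is closed, by \eqref{eq:tp-lip} and the compactness of $K$.

Define $L_0=0$ and $L_{k+1}=C_{k+1}L_k+1$. We claim that for all $\bar a,\bar b\in M^k$, there is $g\in\Aut(M)$ such that
\begin{equation}\label{eq:orbit}
d(g\bar a,\bar b)\leq L_k\,\|\tp(\bar a)-\tp(\bar b)\|.
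\end{equation}
Assume this for $k$, and let $\bar aa$ and $\bar bb$ be $(k+1)$-tuples whose types are at distance $\eta$. After applying an automorphism to $\bar aa$, we have $d(\bar a,\bar b)\leq L_k\eta$. By \eqref{eq:tp-lip},
\[
\|\tp(\bar ab)-\tp(\bar aa)\|\leq\|\tp(\bar ab)-\tp(\bar bb)\|+\eta\leq L_{k+1}\eta.
\]
Proposition~\ref{p:generic}\ref{g:near} gives $e$ with $\tp(\bar ae)=\tp(\bar aa)$ and $d(e,b)\leq L_{k+1}\eta$. An automorphism sending $\bar aa$ to $\bar ae$ completes the induction. As $S_k$ is totally bounded, \eqref{eq:orbit} shows that $\Aut(M)$, and hence $G$, acts approximately oligomorphically on $\U$.
\end{proof}

\subsection{Displacement}
We come to the property for which the predicates were designed.

\begin{prop}\label{p:displacement}
If $g\in G$ and $g\neq1$, then $\sup_{y\in\U}d(gy,y)=1$.
\end{prop}
\begin{proof}
Choose $x\in\U$ with $\delta=d(x,gx)>0$, and let $n>\max(m,2)$ satisfy $n\delta\geq1$. Put $A=\{o,x,gx\}$ and $s=(n^2-n)/2$. Let $B$ be the pointed space obtained from $A$ by adding points $y_1,\dots,y_{n^2}$ at distance $1$ from each other, from $x$, and from $gx$. Consider the two elements
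\[
u=(x;\bar y)\qquad\text{and}\qquad v=(gx;\bar y)
\]
of $B^{[n]}$. Since $n\geq3$, both $s_n$ and $R_n$ vanish on $A^{[n]}$. Extend $R_n$ by setting $R_n(t,u)=s$ and $R_n(t,v)=-s$ for all $t\in K$. This respects \eqref{eq:axioms}. Indeed, $s_n(u)=s_n(v)=s$, and
\[
2s\leq n^2\leq n^3\delta=D_n(u,v).
\]
Moreover, for $w\in A^{[n]}$, Lemma~\ref{l:tour} gives $s=s_n(u)-s_n(w)\leq D_n(u,w)$, and likewise for $v$. By Lemma~\ref{l:mcshane}, we can make $B$ into a structure that extends $A$ and has these values. By genericity, we may assume that $B\subseteq M$.

Now \eqref{eq:twist} gives $R_n(t,gu)=s$ for all $t$. The tuples $gu=(gx;g\bar y)$ and $v=(gx;\bar y)$ have the same first entry, so
\[
n^2-n=R_n(t,gu)-R_n(t,v)\leq D_n(gu,v)=\sum_{i=1}^{n^2}d(gy_i,y_i).
\]
Thus $d(gy_i,y_i)\geq1-1/n$ for some $i$. As $n$ can be taken arbitrarily large, we are done.
\end{proof}

\subsection{Paths of automorphisms}
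We build paths by running the back-and-forth argument with a parameter; compare Melleray's study~\cite{Melleray} of the topology of the full isometry group of the Urysohn space. We use the following special case of Michael's selection theorem \cite[Theorem~1.2]{Michael}. Let $Y$ be a complete metric space and let $r\mapsto F(r)$ be a lower semicontinuous map from $[0,1]$ to the non-empty, closed, geodesic subsets of $Y$. Then for all $y_0\in F(0)$ and $y_1\in F(1)$, there is a continuous $f\colon[0,1]\to Y$ with $f(0)=y_0$, $f(1)=y_1$, and $f(r)\in F(r)$ for all $r$. (Michael's hypotheses for a one-dimensional domain are that the sets be path-connected and equi-locally path-connected. Geodesic sets satisfy both.)

\begin{prop}\label{p:paths}
The group $\Aut(M)$ is path-connected.
\end{prop}
\begin{proof}
Let $g\in\Aut(M)$ and let $(z_j)_j$ be a dense sequence in $M$. We construct continuous maps $a_i,b_i\colon[0,1]\to M$ such that
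\[
b_i(0)=a_i(0),\qquad b_i(1)=ga_i(1),
\]
and for all $k$ and $r$, the tuples $\bar a(r)=(a_1(r),\dots,a_k(r))$ and $\bar b(r)=(b_1(r),\dots,b_k(r))$ have the same type.

Suppose that the first $k=2j$ pairs have been defined. Let $a_{k+1}$ be constant with value $z_j$. Then $p(r)=\tp(\bar a(r)z_j)$ is a type over $\bar b(r)$ that depends continuously on $r$. Its set of realizations $F(r)$ is non-empty, closed, and geodesic by Proposition~\ref{p:generic}. If $c\in F(r_0)$, then by Proposition~\ref{p:generic}\ref{g:near},
\[
d(c,F(r))\leq\|\tp(\bar b(r)c)-p(r)\|\longrightarrow0\qquad\text{as }r\to r_0,
\]
so $F$ is lower semicontinuous. Also, $z_j\in F(0)$ and $gz_j\in F(1)$. Let $b_{k+1}$ be a continuous selection of $F$ with these endpoints. Next, let $b_{k+2}$ be constant with value $z_j$, and choose $a_{k+2}$ in the same way, with endpoints $z_j$ and $g^{-1}z_j$.

For each $r$, the map $a_i(r)\mapsto b_i(r)$ preserves types and has dense domain and range, so it extends to an automorphism $g_r$. We have $g_0=1$ and $g_1=g$. Each map $r\mapsto g_rz_j=b_{2j+1}(r)$ is continuous, and since the $g_r$ are isometries, so is $r\mapsto g_r$.
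\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:compact}]
Theorem~\ref{t:compact} is the conjunction of Lemma~\ref{l:quotient} and Propositions \ref{p:orbits}, \ref{p:displacement}, and~\ref{p:paths}. Taking $K$ trivial gives the group of Theorem~\ref{t:main}. For any $K$, the group $G$ is Roelcke precompact by Lemma~\ref{l:roelcke}. To estimate its uniform distance, let $(x_i)_{i\geq1}$ be dense in $\U$ and use $d_L(g,h)=\sum_i2^{-i}d(gx_i,hx_i)$. If $g\neq h$, then by transitivity and Proposition~\ref{p:displacement},
\[
d_u(g,h)\geq\tfrac12\sup_{f\in G}d(gfx_1,hfx_1)=\tfrac12\sup_{x\in\U}d(h^{-1}gx,x)=\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:T}]
Take $K$ trivial, and equip $\U$ with all predicates obtained from the $R_n$ by substituting $o$ for some (possibly none) of the variables. These are countably many bounded, uniformly continuous predicates, and the automorphism group of the resulting structure is $G$. By the Ryll-Nardzewski theorem for metric structures (see \cite[Section~1]{BY}), a separable structure whose automorphism group acts approximately oligomorphically is $\aleph_0$-categorical. Tuples of the same type are conjugate by Proposition~\ref{p:generic}\ref{g:hom}. By Proposition~\ref{p:displacement}, distinct automorphisms are at distance $1$. In particular, $\{1\}$ is open for the topology of uniform convergence. As $\U$ has no isolated points, the action is not micro-transitive for that topology.
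\end{proof}

\section{A group without transitive actions}\label{s:converse}

Let $\mu$ be the Lebesgue measure on $[0,1]$, and let $\Gamma$ be the group of surjective linear isometries of the complex space $L^1(\mu)$, a Polish group in the strong operator topology. It contains the abelian group $N$ of multiplications by measurable functions of modulus $1$, on which the topology is that of convergence in measure. It also contains $\Aut^*(\mu)$, acting by
\[
\gamma\cdot f=\frac{d\gamma_*\mu}{d\mu}\,(f\circ\gamma^{-1}).
\]
For $\phi\in N$, we have $\gamma\phi\gamma^{-1}=\phi\circ\gamma^{-1}$, and the Banach--Lamperti theorem~\cite{Lamperti} states that $\Gamma=N\rtimes\Aut^*(\mu)$.

We use two facts from \cite[Section~2]{BY}. First, $\Aut^*(\mu)$ is the automorphism group of the real Banach lattice $L^1(\mu)$, which is $\aleph_0$-categorical, and so acts approximately oligomorphically on its unit ball. Second, a complete metric space on which $\Aut^*(\mu)$ acts transitively is a singleton.

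\begin{proof}[Proof of Theorem~\ref{t:converse}]
Taking real and imaginary parts, we see that $\Aut^*(\mu)$ acts approximately oligomorphically on the complex unit ball. The same is then true of $\Gamma$, which is Roelcke precompact by Lemma~\ref{l:roelcke}.

Given $g\in\Gamma$ and $0<r\leq1$, let $g_r$ act on $L^1[0,r]$ as the rescaled copy of $g$, and on $L^1[r,1]$ as the identity. Dilations are strongly continuous, so $g_r$ depends continuously on $r$. Moreover, $\|g_rf-f\|\leq2\int_0^r|f|\,d\mu$, so $g_r\to1$ as $r\to0$. Thus $\Gamma$ is path-connected. (The same path shows that $\Aut^*(\mu)$ is path-connected.)

Let $(f_i)_{i\geq1}$ be dense in the unit ball and use $d_L(g,h)=\sum_i2^{-i}\|gf_i-hf_i\|$. Then $d_u(g,h)$ is at most the operator norm of $g-h$. In particular, $d_u(\phi,1)\leq\|\phi-1\|_\infty$ for $\phi\in N$, and $d_u$ is not discrete.

Finally, let $\Gamma$ act transitively on a complete metric space $X$. The quotient $X\dq N$ is a complete metric space. Since $N$ is normal, $\Aut^*(\mu)$ acts on it continuously and isometrically, and this action is transitive because $\Gamma=\Aut^*(\mu)N$. Hence $X\dq N$ is a singleton, that is, every $N$-orbit is dense in $X$.

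For $\phi\in N$, the continuous function $x\mapsto d(\phi x,x)$ is constant on $N$-orbits, because $N$ is abelian. It is therefore constant on $X$; call its value $\ell(\phi)$. The function $\ell$ is continuous on $N$ and invariant under conjugation by $\Aut^*(\mu)$. Suppose that $\phi=1$ outside $J$, where $J$ is $[0,1/2]$ or $[1/2,1]$. Choose piecewise linear homeomorphisms $\gamma_j$ of $[0,1]$ with $\mu(\gamma_jJ)\to0$. Then $\gamma_j\phi\gamma_j^{-1}\to1$ in measure, so $\ell(\phi)=0$. Every element of $N$ is a product of two elements of this kind, so $N$ acts trivially on $X$. As its orbits are dense, $X$ is a singleton.
\end{proof}

\end{document}
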